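\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\E}{\mathbb E}

\title[A cubic weight and Kloosterman sign changes]
{A cubic divisor weight and sign changes of Kloosterman sums.
A short proof for four prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05; Secondary 11N36}
\keywords{Kloosterman sums, sign changes, almost primes, divisor weights,
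large sieve}

\begin{document}

\begin{abstract}
Xiao and Li showed that the normalized Kloosterman sum \(\Kl(1;q)\)
takes each sign on \(\gg X/\log X\) square-free \(q\in(X,2X]\) having
at most four prime factors. We give a short proof, based on a cubic
analogue of the divisor weight of Hu, Liu and Zhang. The only estimates
for Kloosterman sums that it uses are Weil's bound, the vertical
Sato--Tate law over a full set of residues, and the level of
distribution \(1/2\) of Fouvry and Michel. It needs neither a
preliminary sieve nor numerical integration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Statement of the result}

Write \(\e(z)=\exp(2\pi iz)\), and let a bar denote inversion to the
modulus at hand. For \((m,q)=1\), consider the real number
\[
  \Kl(m;q)=\frac1{\sqrt q}\sum_{\substack{x\bmod q\\(x,q)=1}}
     \e\!\left(\frac{mx+\overline x}{q}\right).
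\]
For a prime \(p\nmid m\), put \(K_p(m)=\Kl(\overline m^{\,2};p)\).
If \(n\) is square-free, the Chinese remainder theorem and Weil's bound
give
\begin{equation}\label{eq:factor}
  \Kl(1;n)=\prod_{p\mid n}K_p(n/p),\qquad |K_p(m)|\leq2.
\end{equation}
As usual, \(\om(n)\) counts the primes dividing \(n\).

Fouvry and Michel~\cite{FM} proved that each sign of \(\Kl(1;q)\)
occurs for \(\gg X/\log X\) square-free \(q\in(X,2X]\) with
\(\om(q)\leq23\). The number \(23\) was lowered to \(18\) by
Sivak-Fischler~\cite{Sivak}, to \(15\) by Matom\"aki~\cite{Matomaki},
to \(10\) and \(7\) by Xi~\cite{Xi1,Xi2}, to \(6\) by Zhang and
Zhong~\cite{ZZ}, to \(5\) by Xiao~\cite{Xiao}, and to \(4\) by Xiao and
Li~\cite{XL2}. Matom\"aki and Xi~\cite{MX} and Hu, Liu and
Zhang~\cite{HLZ} have since reached \(3\). The same result is attributed
in~\cite{LZ} to a manuscript of Liu, which we have not seen. Li and
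Zhong~\cite{LZ} treat products of exactly three primes, with the weaker
count \(X^{1-o(1)}\).

We do not improve on these records. Our aim is a simple proof of the
theorem of Xiao and Li~\cite[Theorem~1.1]{XL2}, which we obtain with an
explicit constant.

\begin{theorem}\label{thm:main}
Let \(\sigma\in\{+1,-1\}\). If \(X\) is large enough, then
\[
  \#\{X<q\leq2X:\ \mu^2(q)=1,\ \om(q)\leq4,\ \sigma\Kl(1;q)>0\}
  \geq\frac{X}{2500\log X}.
\]
\end{theorem}

\subsection{Main ideas of the proof}

As in~\cite{FM} and its successors, we compare a signed sum with
absolute sums. We use the weight
\[
  W(n)=\sum_{\substack{d\mid n\\d\leq D}}\mu(d)
     \left(1-\frac{\log d}{\log D}\right)^3,
  \qquad D=X^{1/2-o(1)}.
\]
The sum of \(W(n)\Kl(1;n)\) is negligible by the theorem of Fouvry and
Michel, and \(W(n)\geq0\) when \(\om(n)\leq4\). So it suffices to show
that \(|W(n)\Kl(1;n)|\) has more mass on \(\om(n)\leq4\) than on
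\(\om(n)\geq5\).

The closest earlier work is~\cite{HLZ}, which uses the same weight with
exponent \(2\). We take three ideas from it: the divisor sum is left
unsquared, it vanishes in the limit on every other layer \(\om(n)=k\)
from some point on, and it is estimated by a Fourier integral. With
exponent \(3\), the unwanted layers that survive are \(k=6,8,\ldots\),
and they are very light. This allows the following simplifications.

\emph{No preliminary sieve.} The Fourier kernel decays like \(t^{-4}\),
while Weil's bound costs at most \(t^{2\sqrt2}\). The product is
integrable, so the weight itself suppresses small prime factors. This
replaces the companion paper~\cite{XL1} needed in~\cite{XL2}, and the
auxiliary sieves of~\cite{HLZ,MX}.

\emph{One equidistribution lemma.} The lower bounds
in~\cite{XL2,HLZ,MX} use products of two primes. They therefore need
the distribution of \(K_p(n/p)\) for some \(p>\sqrt n\), which
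in~\cite{XL2,MX} comes from the theory of trace functions over
primes~\cite{FKM}. Here we need distribution results only for moduli
whose prime factors are all below \(\sqrt n\). For these, one
application of the additive large sieve serves both the lower and the
upper bound. Such transfers of the vertical Sato--Tate law go back
to~\cite{Michel,FM03,XiBDH}; ours requires no Siegel--Walfisz condition.

\emph{Constants in closed form.} On the moduli just described,
\(|\Kl(1;n)|\) has mean between \(\exp(-\om(n)/2)\) and \(\sqrt2\). The
lower bound is Jensen's inequality, used in place of the rearrangement
inequality of~\cite{Matomaki}. The upper bound refines the device of
Xiao and Li, who set one prime aside, split the others into two groups,
and obtain \(2\). A Laplace transform reduces all the unwanted layers
to elementary integrals in one variable. The theorem then comes down to
\[
  \frac12\exp\left(-\frac32\right)>
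  \sqrt2\left\{\frac{\pi^2-6}{90}
   +\frac{256\sqrt2}{7\pi}\left(\frac{\pi^6}{960}-1\right)\right\},
\]
where the left side exceeds \(0.111\) and the right side is below
\(0.095\).

Apart from~\eqref{eq:factor} and textbook material, we quote only two
published results, Lemmas~\ref{lem:FM} and~\ref{lem:vertical}.

\subsection{Organization of the paper}

Section~\ref{sec:setup} treats the weight, the small primes and the
signed sum. Section~\ref{sec:mass} bounds the mean of \(|\Kl(1;n)|\) on
a fixed layer from both sides. The constants are computed in
Section~\ref{sec:constants}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\section{The cubic weight and mass separation}\label{sec:setup}

\subsection{The weight and the masses}

Fix a smooth function \(g\) supported in \([1,2]\), with
\(0\leq g\leq5/4\) and \(\int g=1\). Throughout, \(X\) is large, and
implied constants may depend on \(g\). With the constant \(B\) of
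Lemma~\ref{lem:FM} below, put
\[
  D=X^{1/2}(\log X)^{-B},\qquad
  \calL=2\log D\sim\log X,\qquad
  \alpha_p=\frac{\log p}{\calL},
\]
and let \(W\) be the weight of the introduction.

Write \([k]=\{1,\ldots,k\}\) and \(u_+=\max(u,0)\). For
\(a\in(0,\infty)^k\), put \(a_J=\sum_{j\in J}a_j\) and
\[
  \Delta_k(a)=\sum_{J\subseteq[k]}(-1)^{|J|}(1-2a_J)_+^3.
\]
Then \(W(p_1\cdots p_k)=\Delta_k(\alpha_{p_1},\ldots,\alpha_{p_k})\)
for distinct primes \(p_i\). Finally, let
\[
  \Sigma_k=\{a\in(0,\infty)^k:a_{[k]}=1\},\qquad
  \Sigma_k^*=\{a\in\Sigma_k:\max_i a_i<1/2\}.
\]

\begin{lemma}\label{lem:weight}
Let \(a\in(0,\infty)^k\).
\begin{enumerate}
\item[(i)] If \(k\leq4\), then \(0\leq\Delta_k(a)\leq1\).
\item[(ii)] If \(k\geq4\), then
\begin{equation}\label{eq:fourier}
  \Delta_k(a)=\frac3\pi\int_{-\infty}^\infty
    \exp\bigl(it(1-a_{[k]})\bigr)
    \prod_{j=1}^k(2i\sin a_jt)\,\frac{dt}{t^4}.
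\end{equation}
\item[(iii)] We have \(\Delta_3(a)=24a_1a_2a_3\) on \(\Sigma_3\), and
\(\Delta_6\leq0\) on \(\Sigma_6\).
\item[(iv)] If \(k\geq5\), then \(\Delta_k\) vanishes on
\(\Sigma_k\setminus\Sigma_k^*\). If in addition \(k\) is odd, it
vanishes on all of \(\Sigma_k\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(F_0(u)=u_+^3\) and \(F_j(u)=F_{j-1}(u)-F_{j-1}(u-2a_j)\), so that
\(\Delta_k(a)=F_k(1)\). The function \(F_0/6\) is the convolution of
four copies of \(\one_{[0,\infty)}\). For \(j\leq4\), passing from
\(F_{j-1}\) to \(F_j\) replaces one copy by \(\one_{[0,2a_j)}\). Hence
\(F_j\geq0\), and therefore also \(F_j\leq F_{j-1}\). This proves~(i).

Laplace inversion for \(u_+^3\) gives
\[
  \Delta_k(a)=\frac6{2\pi i}\int_{\Re z=1}\exp(z)
     \prod_{j=1}^k\bigl(1-\exp(-2a_jz)\bigr)\frac{dz}{z^4}.
\]
For \(k\geq4\) the integrand is entire, and moving to \(\Re z=0\)
gives~(ii).

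Now let \(a\in\Sigma_k\). If \(k\) is odd, pair each \(J\) with its
complement and use \(u_+^3-(-u)_+^3=u^3\) to get
\[
  2\Delta_k(a)=\sum_{J\subseteq[k]}(-1)^{|J|}(1-2a_J)^3.
\]
This \(k\)-fold difference of a cubic equals \(48a_1a_2a_3\) for
\(k=3\), and \(0\) for \(k\geq5\). If \(k\geq5\) and some
\(a_i\geq1/2\), then only the sets \(J\not\ni i\) contribute to
\(\Delta_k(a)\), and they all have \(1-2a_J\geq0\). So \(\Delta_k(a)\)
is a \((k-1)\)-fold difference of a cubic, and is again \(0\).

Finally let \(k=6\). We have \(F_4(u)=V(u-a_{[4]})\), where \(V/6\) is
the convolution of the functions \(\one_{[-a_j,a_j]}\), \(j\leq4\).
Such a convolution is even and nonincreasing on \([0,\infty)\). Since
\(1-a_{[4]}=a_5+a_6\),
\[
  \Delta_6(a)=2V(a_5+a_6)-2V(a_5-a_6)\leq0.\qedhere
\]
\end{proof}

Put \(w_n=g(n/X)\mu^2(n)W(n)\Kl(1;n)\), and define
\begin{gather*}
  S=\sum_nw_n,\qquad
  H_{\leq4}=\sum_{\om(n)\leq4}|w_n|,\qquad
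  H_{\geq5}=\sum_{\om(n)\geq5}|w_n|,\\
  M_\sigma=\sum_{\substack{\om(n)\leq4\\\sigma\Kl(1;n)>0}}|w_n|.
\end{gather*}
Lemma~\ref{lem:weight}(i) shows that
\(2M_\sigma=\sum_{\om(n)\leq4}(|w_n|+\sigma w_n)\). Hence, as
in~\cite{XL2,HLZ},
\begin{equation}\label{eq:separation}
  2M_\sigma\geq H_{\leq4}-H_{\geq5}-|S|.
\end{equation}

\subsection{Small prime factors}

\begin{lemma}\label{lem:small}
Uniformly for \(0<\eps\leq1/2\), the integers having a prime factor
\(p\) with \(\alpha_p\leq\eps\) contribute \(O(\eps^{1/6}X/\calL)\) to
\(H_{\geq5}\).
\end{lemma}

\begin{proof}
For \(t>0\) put \(T=\max(1,t)\). Let \(f_t\) be the multiplicative
function supported on square-free integers with
\[
  f_t(p)=4\alpha_p\quad(t<1),\qquad
  f_t(p)=4|\sin t\alpha_p|\quad(t\geq1).
\]
For \(p\leq2X\) we have \(f_t(p)\ll\min(1,T\alpha_p)\).
By~\eqref{eq:factor} and~\eqref{eq:fourier},
\begin{equation}\label{eq:majorant}
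  |w_n|\ll\int_0^\infty f_t(n)\frac{dt}{T^4}\qquad(\om(n)\geq5).
\end{equation}

We first show that
\begin{equation}\label{eq:prime-sum}
  \sum_{p\leq2X}\frac{f_t(p)}p\leq2\sqrt2\log T+O(1).
\end{equation}
For \(t<1\) this follows from Mertens' estimates, so let \(t\geq1\).
By the same estimates, the primes with \(\alpha_p\leq1/t\) contribute
\(O(1)\), and the remaining \(p\leq2X\) satisfy
\(\sum1/p\leq\log t+O(1)\). For the latter we use
\[
  4|\sin x|\leq\sqrt2\,(1+2\sin^2x)=\sqrt2+\sqrt2\,(1-\cos2x).
\]
The classical bound \(1/\zeta(s)\ll|s-1|\) for \(1<\Re s\leq2\)
(see \cite[Theorem~6.7]{MV}) gives
\[
  \sum_{p\leq2X}\frac{1-\cos2t\alpha_p}{p}
  =\log\frac{\zeta(1+1/\calL)}{|\zeta(1+(1+2it)/\calL)|}+O(1)
  \leq\log t+O(1),
\]
and~\eqref{eq:prime-sum} follows.

Next we use a standard argument (compare \cite[Theorem~01]{HT}). For
\(X^{1/2}\leq y\leq X\), the identity \(\log m=\sum_{p\mid m}\log p\)
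for square-free \(m\), Chebyshev's bound and~\eqref{eq:prime-sum} give
\begin{align*}
  \sum_{y<m\leq2y}f_t(m)
  &\leq\frac1{\log y}\sum_{\ell\leq2y}f_t(\ell)
       \sum_{p\leq2y/\ell}f_t(p)\log p\\
  &\ll\frac y\calL\prod_{p\leq2X}\left(1+\frac{f_t(p)}p\right)
  \ll\frac y\calL\,T^{2\sqrt2}.
\end{align*}
Apply this once with \(y=X\), and once with \(y=X/p\) for each prime
with \(\alpha_p\leq\eps\). Since
\(\sum_{\alpha_p\leq\eps}f_t(p)/p\ll\eps T\), the sum of \(f_t(n)\) over
the \(n\in(X,2X]\) having such a prime factor is
\[
  \ll\min(1,\eps T)\,T^{2\sqrt2}\frac X\calL
  \leq\eps^{1/6}\,T^{2\sqrt2+1/6}\frac X\calL.
\]
As \(2\sqrt2+1/6<3\), the lemma follows from~\eqref{eq:majorant}.
\end{proof}

\subsection{The signed sum}

The following estimate is due to Fouvry and
Michel~\cite[Proposition~2.1]{FM}, with the restriction to square-free
moduli added by Sivak-Fischler~\cite{Sivak}. It is contained
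in~\cite[Lemma~9]{Xi1}.

\begin{lemma}\label{lem:FM}
There is a constant \(B>0\) such that
\[
  \sum_{d\leq X^{1/2}(\log X)^{-B}}\
  \biggl|\sum_{n\equiv0\bmod d}
     g\!\left(\frac nX\right)\mu^2(n)\Kl(1;n)\biggr|
  \ll\frac X{(\log X)^2}.
\]
\end{lemma}

The coefficients of \(W\) are bounded by \(1\) and supported on
\(d\leq D\), so
\begin{equation}\label{eq:signed}
  S\ll X/\calL^2.
\end{equation}

\section{Absolute mass on a fixed layer}\label{sec:mass}

Fix \(k\geq3\). To an ordered tuple of distinct primes
\(p_1,\ldots,p_k\) with product \(n\), attach the point
\((a,x)\in(0,\infty)^k\times[-2,2]^k\) given by
\[
  a_i=\alpha_{p_i},\qquad x_i=K_{p_i}(n/p_i).
\]
Thus \(W(n)=\Delta_k(a)\) and \(\Kl(1;n)=x_1\cdots x_k\). Define a
measure on this space, and a measure on \(\Sigma_k\), by
\[
  \rho_{k,X}=\frac{\calL}{k!\,X}
    \sum_{p_1,\ldots,p_k\text{ distinct}}
    g\!\left(\frac nX\right)\delta_{(a,x)},
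  \qquad
  d\lambda_k=\frac{da_1\cdots da_{k-1}}{k!\,a_1\cdots a_k}.
\]

\begin{proposition}\label{prop:mass}
Let \(\Phi\geq0\) be continuous with compact support in
\((0,\infty)^k\). Then
\[
  \liminf_{X\to\infty}\int\Phi(a)|x_1\cdots x_k|\,d\rho_{k,X}
  \geq\exp(-k/2)\int_{\Sigma_k^*}\Phi\,d\lambda_k.
\]
If \(\Phi\) vanishes on \(\Sigma_k\setminus\Sigma_k^*\), then also
\[
  \limsup_{X\to\infty}\int\Phi(a)|x_1\cdots x_k|\,d\rho_{k,X}
  \leq\sqrt2\int_{\Sigma_k^*}\Phi\,d\lambda_k.
\]
\end{proposition}

\subsection{Equidistribution below the square root}

Let \(d\nu=(2\pi)^{-1}\sqrt{4-x^2}\,dx\) be the Sato--Tate measure on
\([-2,2]\). We quote Katz's vertical law~\cite{Katz} in the version for
square arguments, which is due to Michel~\cite{Michel}; see also
\cite[Section~3.1]{Xi1}.

\begin{lemma}\label{lem:vertical}
If \(\psi\) is continuous on \([-2,2]\), then
\[
  \frac1{p-1}\sum_{m=1}^{p-1}\psi(K_p(m))\longrightarrow\int\psi\,d\nu
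\]
as \(p\to\infty\) through the primes.
\end{lemma}

The next lemma says that the factors \(x_i\), \(i\in I\), become
independent when \(\prod_{i\in I}p_i\) is below the square root of
\(n\).

\begin{lemma}\label{lem:independence}
Let \(I\subseteq[k]\), and let \(\psi_i\) \((i\in I)\) be continuous on
\([-2,2]\). Let \(\Phi\) be continuous with compact support in
\(\{a\in(0,\infty)^k:a_I<1/2\}\). Then, as \(X\to\infty\),
\[
  \int\Phi(a)\prod_{i\in I}\psi_i(x_i)\,d\rho_{k,X}
  \longrightarrow
  \int_{\Sigma_k}\Phi\,d\lambda_k\ \prod_{i\in I}\int\psi_i\,d\nu.
\]
\end{lemma}

\begin{proof}
Constants here may depend on \(k\), \(\Phi\) and the \(\psi_i\). All
primes that occur exceed a fixed positive power of \(X\).

Suppose first that \(I=\emptyset\). Tuples with a repeated prime number
\(o(X/\calL)\) and may be included. Put \(P=p_1\cdots p_{k-1}\) and
\(a_k'=1-a_1-\cdots-a_{k-1}\). On the support of \(g(n/X)\) we have
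\(a_k=a_k'+o(1)\), and the prime number theorem gives
\[
  \sum_{p_k}g\!\left(\frac{Pp_k}X\right)\sim\frac X{P\calL a_k'}
\]
uniformly for the \(P\) that occur. By Mertens' theorem,
\(\sum_pp^{-1}\delta_{\alpha_p}\) tends to \(d\alpha/\alpha\) on compact
subintervals of \((0,\infty)\). Summing over \(p_1,\ldots,p_{k-1}\)
settles this case. In particular, \(\rho_{k,X}\) has bounded mass on
each compact set.

For general \(I\), this bound allows us to approximate \(\Phi\)
uniformly. Using a fine product partition of unity, we may thus assume
that \(\Phi(a)=\prod_i\phi_i(a_i)\). For \(p\nmid m\) write
\[
  \psi_i(K_p(m))=c_{i,p}+h_{i,p}(m),
\]
where \(c_{i,p}\) is the mean of the left side over the reduced classes.
Put \(h_{i,p}(m)=0\) for \(p\mid m\). Now expand the product over
\(i\in I\). By Lemma~\ref{lem:vertical} and the first case, the term
containing only the \(c_{i,p_i}\) gives the asserted limit.

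Each other term has factors \(h_{j,p_j}\) for \(j\) in a nonempty set
\(J\subseteq I\). With \(r=\prod_{j\in J}p_j\) and \(m=n/r\), it takes
the form
\begin{equation}\label{eq:bilinear}
  \frac\calL X\sum_{X^\eta\leq r\leq X^{1/2-\eta}}\ \sum_m
     g\!\left(\frac{rm}X\right)\beta_mG_r(m).
\end{equation}
Here \(\eta>0\) is fixed, the coefficients \(\beta_m\ll1\) do not depend
on \(r\), and
\[
  G_r(m)=\mu^2(r)\sum_{\prod_{j\in J}p_j=r}\ \prod_{j\in J}
     \phi_j(\alpha_{p_j})\,h_{j,p_j}(mr/p_j)\ll1.
\]
No coprimality condition is needed, because \(G_r(m)=0\) when
\((m,r)>1\). Each \(h_{j,p}\) has mean zero modulo \(p\). So only
reduced fractions occur in the Fourier expansion of \(G_r\), and
Parseval's identity gives
\[
  G_r(m)=\sum_{\substack{b\bmod r\\(b,r)=1}}
     \gamma_{r,b}\,\e\!\left(\frac{bm}r\right),
  \qquad\sum_b|\gamma_{r,b}|^2\ll1.
\]

Consider the part of the double sum in~\eqref{eq:bilinear} with
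\(R\leq r<2R\), where we may impose \(m\leq M=2X/R\). Separate the
variables in \(g\) by Mellin inversion. By Cauchy's inequality and the
additive large sieve \cite[Chapter~7]{IK}, this part is
\begin{align*}
  &\ll R^{1/2}\sup_{t\in\mathbb R}
   \Biggl(\sum_{r<2R}\sum_{\substack{b\bmod r\\(b,r)=1}}
     \biggl|\sum_{m\leq M}\beta_mm^{it}\,
       \e\!\left(\frac{bm}r\right)\biggr|^2\Biggr)^{1/2}\\
  &\ll\bigl(R(M+R^2)M\bigr)^{1/2}
   \ll XR^{-1/2}+X^{1/2}R\ll X^{1-\eta/2}.
\end{align*}
Summing over \(O(\calL)\) values of \(R\) shows
that~\eqref{eq:bilinear} tends to \(0\).
\end{proof}

\subsection{Two moment inequalities}

\begin{lemma}\label{lem:moments}
Let \(a\in\Sigma_k^*\), with no \(a_I\) equal to \(1/2\). Let
\(x_1,\ldots,x_k\) be random variables such that, whenever
\(a_I<1/2\), the \(x_i\) with \(i\in I\) are independent with law
\(\nu\). Then
\[
  \exp(-k/2)\leq\E|x_1\cdots x_k|\leq\sqrt2.
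\]
\end{lemma}

\begin{proof}
For \(x=2\cos\theta\) we have \(d\nu=\pi^{-1}(1-\cos2\theta)\,d\theta\)
on \([0,\pi]\), and
\(\log|x|=\sum_{m\geq1}(-1)^{m-1}m^{-1}\cos2m\theta\) in \(L^2\). Hence
\[
  \int\log|x|\,d\nu=-\frac12,\qquad
  \int x^2\,d\nu=1,\qquad\int x^4\,d\nu=2.
\]
Every \(x_i\) has law \(\nu\), so Jensen's inequality gives
\[
  \E|x_1\cdots x_k|\geq\exp\Bigl(\sum_i\E\log|x_i|\Bigr)=\exp(-k/2).
\]

Call \(u\in[k]\) a \emph{pivot} if \([k]\setminus\{u\}\) is a disjoint
union \(I\cup I'\) with \(a_I,a_{I'}<1/2\). In any ordering of \([k]\),
the index at which the partial sums of the \(a_i\) pass \(1/2\) is a
pivot. Choose a pivot \(u\). Since \(a_u<1/2\), an ordering that begins
with \(u\) produces a second pivot \(v\neq u\). With
\(y=\prod_{i\neq u,v}|x_i|\), we have
\[
  |x_1\cdots x_k|\leq\tfrac12\bigl(x_v^2y+x_u^2y\bigr).
\]
The product \(x_v^2y\) does not involve \(x_u\), so it splits into two
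factors indexed by the sets \(I,I'\) belonging to \(u\). Cauchy's
inequality and independence within each set give
\[
  \E(x_v^2y)\leq
  \Bigl(\E x_v^4\prod_{i\neq u,v}\E x_i^2\Bigr)^{1/2}=\sqrt2.
\]
The pivot \(v\) gives the same bound for \(\E(x_u^2y)\).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Take a sequence \(X\to\infty\) along which the lower or upper limit is
attained. The measures \(\rho_{k,X}\) are bounded on compact sets, so
along a subsequence they converge to a measure \(\rho\), tested against
continuous functions of compact support. By
Lemma~\ref{lem:independence} with \(I=\emptyset\), the projection of
\(\rho\) to the variable \(a\) is \(\lambda_k\). Disintegration
therefore gives \(d\rho=d\pi_a(x)\,d\lambda_k(a)\), with probability
measures \(\pi_a\) on \([-2,2]^k\).

Apply Lemma~\ref{lem:independence} to the countably many choices of
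\(I\) and of monomials \(\psi_i\). It shows that, for almost every
\(a\) and every \(I\) with \(a_I<1/2\), the coordinates \(x_i\)
\((i\in I)\) are independent with law \(\nu\) under \(\pi_a\). The sets
\(\{a_I=1/2\}\) are \(\lambda_k\)-null. Thus Lemma~\ref{lem:moments}
applies to \(\pi_a\) for almost every \(a\in\Sigma_k^*\). Multiplying
its conclusion by \(\Phi(a)\) and integrating proves both bounds.
\end{proof}

\section{The sieve constants}\label{sec:constants}

\subsection{Three prime factors}

In the coordinates \((a_1,a_2)\), the set \(\Sigma_3^*\) is a triangle
of area \(1/8\). By Lemma~\ref{lem:weight}(iii),
\begin{equation}\label{eq:three}
  \int_{\Sigma_3^*}\Delta_3\,d\lambda_3
  =\frac{24}{3!}\cdot\frac18=\frac12.
\end{equation}

\subsection{The complementary layers}

\begin{lemma}\label{lem:tail}
Put \(B_k=\int_{\Sigma_k}|\Delta_k|\,d\lambda_k\). Then
\(\sum_{k\geq5}B_k<0.067\).
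\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}(iv), only even \(k\geq6\) contribute. For
\(f(u)=2|\sin u|\) or \(f(u)=2\sin u\), put
\begin{gather*}
  J_k(f)=\frac6\pi\int_{\Sigma_k}\int_0^\infty
      \prod_{j=1}^kf(a_jt)\,\frac{dt}{t^4}\,d\lambda_k(a),\\
  Y_f(s)=\int_0^\infty\exp(-su)f(u)\frac{du}u.
\end{gather*}
By~\eqref{eq:fourier}, and because \(\Delta_6\leq0\) on \(\Sigma_6\),
\[
  B_k\leq J_k(2|\sin|),\qquad B_6=J_6(2\sin).
\]
Substitute \(u_j=a_jt\), with Jacobian \(t^{k-1}\), and use
\(t^{-3}=\frac12\int_0^\infty s^2\exp(-st)\,ds\). The variables
separate:
\begin{equation}\label{eq:laplace}
\begin{aligned}
  J_k(f)&=\frac6{\pi k!}\int_{(0,\infty)^k}
     \frac1{(u_1+\cdots+u_k)^3}\prod_{j=1}^k\frac{f(u_j)\,du_j}{u_j}\\
  &=\frac3{\pi k!}\int_0^\infty s^2Y_f(s)^k\,ds.
\end{aligned}
\end{equation}
For \(f=2|\sin|\) this is justified by positivity. For \(f=2\sin\) it is
justified by absolute convergence, which~\eqref{eq:series} will show.

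\emph{The layers \(k\geq8\).} Let \(f=2|\sin|\). The Laplace transform
of \(|\sin u|\) is \(\coth(\pi s/2)/(1+s^2)\). Since \(\pi^2>8\), we
have \(\cosh(\pi s/2)\geq1+s^2\), and therefore
\[
  -Y_f'(s)=\frac{2\coth(\pi s/2)}{1+s^2}\leq\frac2{s\sqrt{s^2+2}}.
\]
Integration from \(s\) to \(\infty\) gives
\(Y_f(s)\leq\sqrt2\arsinh(\sqrt2/s)\). Insert this
in~\eqref{eq:laplace}, put \(s=\sqrt2/\sinh y\), and integrate by
parts. Since \((\sinh y)^{-3}=\sum_j(j^2-1)\exp(-jy)\), where \(j\) runs
over \(3,5,7,\ldots\), we obtain for \(k\geq6\)
\begin{equation}\label{eq:series}
\begin{aligned}
  J_k(2|\sin|)
  &\leq\frac{2\sqrt2}\pi\,\frac{2^{k/2}}{(k-1)!}
     \int_0^\infty\frac{y^{k-1}\,dy}{\sinh^3y}\\
  &=\frac{2\sqrt2}\pi\sum_j(j^2-1)\left(\frac2{j^2}\right)^{k/2}
  <\infty.
\end{aligned}
\end{equation}
Sum the geometric series over even \(k\geq8\). Using
\((j^2-1)/(j^2-2)\leq8/7\) and \(\sum_jj^{-6}=\pi^6/960-1<0.00145\), we
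find
\[
  \sum_{k\geq8}B_k
  \leq\frac{32\sqrt2}\pi\sum_j\frac{j^2-1}{j^6(j^2-2)}
  \leq\frac{256\sqrt2}{7\pi}\left(\frac{\pi^6}{960}-1\right)<0.024.
\]

\emph{The layer \(k=6\).} For \(f=2\sin\) we have
\(Y_f(s)=2\arctan(1/s)\). Put \(s=\cot\theta\) in~\eqref{eq:laplace} and
integrate by parts to get
\[
  B_6=\frac8{15\pi}\int_0^{\pi/2}\theta^5\cot^3\theta\,d\theta.
\]
On \((0,\pi/2)\) we have the Adamovi\'c--Mitrinovi\'c inequality
\(\theta^3\cos\theta\leq\sin^3\theta\). Indeed,
\((\cos\theta)^{-1/3}\sin\theta\) has derivative
\(\frac23(\cos\theta)^{2/3}+\frac13(\cos\theta)^{-4/3}\), which is at
least \(1\) by the inequality of the means. Hence
\[
  B_6\leq\frac8{15\pi}\int_0^{\pi/2}\theta^2\cos^2\theta\,d\theta
  =\frac{\pi^2-6}{90}<0.043.\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \(0<\eps\leq1/2\), choose a continuous function
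\(\chi:(0,\infty)\to[0,1]\) of compact support that equals \(1\) on
\([\eps,2]\). Put
\[
  \Phi_k(a)=|\Delta_k(a)|\prod_{i=1}^k\chi(a_i),\qquad
  A_k(X)=\int\Phi_k(a)|x_1\cdots x_k|\,d\rho_{k,X}.
\]
Every \(n\leq2X\) has \(\sum_{p\mid n}\alpha_p\leq2\). So positivity and
Lemma~\ref{lem:small} give
\[
  \frac\calL XH_{\leq4}\geq A_3(X),\qquad
  \frac\calL XH_{\geq5}\leq\sum_{5\leq k\leq2/\eps}A_k(X)
     +O(\eps^{1/6}).
\]
Apply Proposition~\ref{prop:mass} to these finitely many terms. Its
upper bound is available by Lemma~\ref{lem:weight}(iv). Letting
\(\eps\to0\) afterwards, we deduce from~\eqref{eq:three} and
Lemma~\ref{lem:tail} that
\begin{align*}
  \liminf_{X\to\infty}\frac\calL XH_{\leq4}
    &\geq\tfrac12\exp(-3/2)>0.111,\\
  \limsup_{X\to\infty}\frac\calL XH_{\geq5}
    &\leq0.067\sqrt2<0.095.
\end{align*}
Together with~\eqref{eq:separation} and~\eqref{eq:signed}, this shows
that \(M_\sigma\geq0.008X/\log X\) for large \(X\).

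Each nonzero term of \(M_\sigma\) comes from a modulus counted in the
theorem. By~\eqref{eq:factor} and Lemma~\ref{lem:weight}(i), it is at
most \(\frac54\cdot2^4=20\). There are therefore at least
\(X/(2500\log X)\) such moduli.
\end{proof}

\end{document}
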